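\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\pEv}{\mathrm{pEv}}
\newcommand{\chq}{\mathbf{ch}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Noncommutative Lagrange inversion]
{Noncommutative Lagrange Inversion\\ and a Linear Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novelli and Thibon expressed the $q$-characteristic of the $0$-Hecke action
on parking functions as a quotient of two series, and showed that it solves
the noncommutative $q$-Lagrange equation. We read off both statements from
one linear recurrence.
\end{abstract}

\maketitle

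\section{Introduction}

Lagrange inversion is the problem of solving the equation
\begin{equation}
g=\sum_{m\ge0}x^m\varphi_m\,g^m .
\end{equation}
If the $\varphi_m$ are the complete symmetric functions $h_m(X)$, the
coefficient of $x^n$ in $g$ is $\frac1{n+1}h_n((n+1)X)$, the Frobenius
characteristic of the action of the symmetric group on the set $\PF_n$ of
parking functions \cite{Hai}. When the $\varphi_m$ do not commute, the
solution takes the form of a quotient of two series, and has a $q$-analog
\cite{Ges,PPR}.

Novelli and Thibon \cite{NT} showed that this quotient is again a
characteristic, once symmetric groups are replaced by $0$-Hecke algebras and
the $h_m$ by the noncommutative symmetric functions $S_m$. Let $G_n(q;A)$ be
the $q$-characteristic of $\PF_n$ (definitions are recalled below), and put
\begin{equation}\label{GF}
G(x)=\sum_{n\ge0}x^nq^{-\binom{n+1}2}G_n(q;A),\qquad
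F^{(s)}(x)=\sum_{n\ge0}x^nq^{-\binom n2}S_n([n+s]_qA).
\end{equation}
Their main result \cite[Theorems 3.1 and 4.1]{NT} is that, independently
of $s$,
\begin{equation}\label{quot}
G(x)=F^{(s+1)}(q^{-1}x)\,F^{(s)}(x)^{-1},
\end{equation}
and that $G$ solves the $q$-Lagrange equation
\begin{equation}\label{lag}
G(x)=\sum_{m\ge0}x^mq^{-\binom{m+1}2}S_m\,
G(q^{1-m}x)\cdots G(q^{-1}x)G(x).
\end{equation}
They obtain \eqref{quot} by sorting all words according to their maximal
parking subword \cite{KW}, and translating this decomposition by means of
induced modules and the noncommutative Cauchy identity. For \eqref{lag}, they
let $s$ tend to infinity and make a second calculation. Gessel's approach
\cite{Ges} also rests on a factorization of words, while Pak, Postnikov and
Retakh \cite{PPR} work with quasideterminants of an infinite matrix.

Our purpose is to show that none of these tools is needed. We write down a
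linear recurrence, which for $q=1$ is
\begin{equation}\label{rec1}
u_r=\sum_{m\ge0}x^mS_m\,u_{r+m-1}\qquad(r\ge1).
\end{equation}
Parking functions give a solution, as one sees by erasing the letters $1$.
The series $F^{(s)}$ give solutions by their very definition. Two solutions
having the same $u_0$ are equal, and this is \eqref{quot}. The first equation
of the recurrence is then \eqref{lag}. The argument covers all integers $s$,
including the negative ones, and $s=\infty$, without distinction of cases. It
is contained in Sections \ref{sec:main} and \ref{sec:eq}. The remaining
sections derive the variants treated in \cite{NT}: a noncommuting constant
term, the inversion problem of \cite{BFK}, and $(k,l)$-parking functions.

The ingredients have a history. Priez and Virmaux \cite{PV} compute
characteristics of generalized parking functions by removing their smallest
letters. The matrix of the system \eqref{rec1} is essentially the one
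considered in \cite{PPR}, and the calculation in \cite[Section 4]{NT} amounts
to checking one equation of our recurrence for $s=\infty$. Induction on a
first step is a classical device for random walks, see \cite{HK}, and an
inductive proof of the commutative Lagrange formula is given in \cite{SW}.
What we add is the observation that uniqueness for this one recurrence
replaces both the factorization of words and the verification of the
functional equation.

\section{Notations}

The algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF1} is the
free associative algebra on $S_1,S_2,\ldots$, taken here over $\C(q)$. We set
$S_0=1$, $\sigma_t(A)=\sum_{m\ge0}t^mS_m$, and $S^I=S_{i_1}\cdots S_{i_p}$
for a composition $I=(i_1,\ldots,i_p)$. The variables $x$ and $t$ are central.
Any element of $\Sym[[x]]$ with constant term $1$, such as $F^{(s)}(x)$, is
invertible.

The functions $S_n([N]_qA)$ are the coefficients of $t^n$ in the product
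\[
\sigma_t([N]_qA)=\sigma_t(A)\sigma_{qt}(A)\cdots\sigma_{q^{N-1}t}(A).
\]
In other words, $\sigma_t([0]_qA)=1$ and
$\sigma_t([N]_qA)=\sigma_t(A)\,\sigma_{qt}([N-1]_qA)$, that is,
\begin{equation}\label{def}
S_n([N]_qA)=\sum_{m+j=n}q^j\,S_m\,S_j([N-1]_qA).
\end{equation}
Read backwards, this relation extends the definition to $N<0$. It also holds
for the infinite product, whose coefficients are denoted by $S_n(A/(1-q))$ in
\cite{NT}. We regard this as the case $N=\infty$, with $\infty+i=\infty$ for
every integer $i$.

Words are written on the positive integers. For $w=a_1\cdots a_n$, we put
$\|w\|=\sum_i(a_i-1)$, and denote by $|w|_a$ the number of occurrences of the
letter $a$. The packed evaluation $\pEv(w)$ is the list of the nonzero terms
of $(|w|_1,|w|_2,\ldots)$.

\section{Parking functions as $0$-Hecke modules}\label{sec:main}

\subsection{}
The generator $T_i$ of the $0$-Hecke algebra $H_n(0)$ acts on a word
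$w=a_1\cdots a_n$ by exchanging $a_i$ and $a_{i+1}$ if $a_i<a_{i+1}$. It sends
$w$ to $0$ if $a_i=a_{i+1}$, and to $-w$ if $a_i>a_{i+1}$. The rearrangements
of a nondecreasing word $v$ span a projective module, of noncommutative
characteristic $S^{\pEv(v)}$ \cite{NCSF4,NCSF6}. A finite set $W$ of words of
length $n$ which is stable under rearrangement therefore spans a module graded
by $\|\cdot\|$, with $q$-characteristic
\begin{equation}
\chq(W)=\sum_{v\in W\ \text{nondecreasing}}q^{\|v\|}S^{\pEv(v)}.
\end{equation}
This standard description of $\chq$, which is also the starting point of
\cite{NT}, is the only result that we quote.

For $r\ge0$, let $\PF^{(r)}_n$ be the set of words of length $n$ whose
nondecreasing rearrangement $a_1\cdots a_n$ satisfies $a_i\le i+r-1$ for all
$i$. Thus $\PF_n^{(1)}=\PF_n$, and $\PF_n^{(0)}$ is empty for $n>0$. Set
\begin{equation}
e(n,r)=r+(r+1)+\cdots+(r+n-1)=nr+\binom n2
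\end{equation}
and
\begin{equation}
P_r(x)=\sum_{n\ge0}x^nq^{-e(n,r)}\chq(\PF_n^{(r)}),
\end{equation}
so that $P_0=1$ and $P_1=G$.

\subsection{}\label{sec:rec}
Let $r\ge1$. A nondecreasing word $v$ of length $n$ consists of $m\ge0$
letters $1$, followed by $b_1+1,\ldots,b_j+1$, where $b$ is a nondecreasing
word and $m+j=n$. It belongs to $\PF_n^{(r)}$ iff $b_i+1\le(m+i)+r-1$ for all
$i$, that is, iff $b\in\PF_j^{(r+m-1)}$. Since $\|v\|=\|b\|+j$ and
$S^{\pEv(v)}=S_mS^{\pEv(b)}$, the array $c(n,r)=\chq(\PF_n^{(r)})$ satisfies
\begin{equation}\label{array}
c(n,r)=\sum_{m+j=n}q^j\,S_m\,c(j,r+m-1)\qquad(r\ge1).
\end{equation}
So does the array $c(n,r)=S_n([n+r+s]_qA)$, for any fixed
$s\in\Z\cup\{\infty\}$: this is \eqref{def} with $N=n+r+s$.

Multiply \eqref{array} by $x^nq^{-e(n,r)}$ and sum over $n$. As
$e(m+j,r)=e(m,r)+e(j,r+m-1)+j$, the series
$u_r=\sum_nx^nq^{-e(n,r)}c(n,r)$ satisfy
\begin{equation}\label{rec}
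u_r=\sum_{m\ge0}x^mq^{-e(m,r)}S_m\,u_{r+m-1}\qquad(r\ge1).
\end{equation}
Our two arrays give the solutions $u_r=P_r(x)$ and $u_r=F^{(r+s)}(q^{-r}x)$.

\begin{lemma}\label{lem}
Every solution $(u_r)_{r\ge0}$ of \eqref{rec} in $\Sym[[x]]$ satisfies
$u_r=P_r\,u_0$.
\end{lemma}

\begin{proof}
Equation \eqref{rec} expresses the coefficient of $x^n$ in $u_r$ through the
coefficient of $x^n$ in $u_{r-1}$ (the term $m=0$) and coefficients of lower
powers of $x$ (the other terms). By induction on $n$ and then on $r$, a
solution is determined by $u_0$. Multiplying a solution on the right by a
fixed series gives a solution, so that $(P_ru_0)_{r\ge0}$ is one, and its
initial term is $P_0u_0=u_0$.
\end{proof}

Applied to $u_r=F^{(r+s)}(q^{-r}x)$, the lemma gives the following.

\begin{theorem}\label{th:quot}
For all $r\ge0$ and $s\in\Z\cup\{\infty\}$,
\begin{equation}
P_r(x)=F^{(r+s)}(q^{-r}x)\,F^{(s)}(x)^{-1}.
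\end{equation}
In particular, for $r=1$, the generating series $G$ of the $\chq(\PF_n)$ is
given by \eqref{quot}.
\end{theorem}

It is remarked in \cite{NT} that the independence of $s$ is hard to see by
algebra alone. Here it has an algebraic reason: the quotient is the solution
of \eqref{rec} with $u_0=1$, and $s$ does not occur in \eqref{rec}.

\begin{example}
For $s=-2$, we have $S_1([-1]_qA)=-q^{-1}S_1$, and modulo $x^3$,
\[
G(x)\equiv(1+x^2q^{-3}S_2)(1-xq^{-1}S_1)^{-1}
\equiv1+xq^{-1}S_1+x^2q^{-3}(S_2+qS^{11}).
\]
The terms $S_2$ and $qS^{11}$ account for the nondecreasing parking functions
$11$ and $12$.
\end{example}

\begin{example}
The specialization $S_n\mapsto1/n!$ sends $\chq(W)$ to
$\frac1{n!}\sum_{w\in W}q^{\|w\|}$, and $F^{(\infty)}(x)$ to
$\sum_nq^{-\binom n2}x^n/\bigl((1-q)^nn!\bigr)$. Then \eqref{quot} becomes
the known formula for the enumeration of parking functions by their sum
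\cite{Ges,NT}.
\end{example}

\section{The $q$-Lagrange equation}\label{sec:eq}

Take $s=j$ in \eqref{quot} and replace $x$ by $q^{-j}x$. This gives
$G(q^{-j}x)=u_{j+1}u_j^{-1}$, where $u_j=F^{(j)}(q^{-j}x)$. Hence, by
telescoping and Theorem \ref{th:quot},
\begin{equation}
G(q^{1-m}x)\cdots G(q^{-1}x)G(x)=u_mu_0^{-1}=P_m(x).
\end{equation}
The equation $r=1$ of \eqref{rec}, written for the solution $(P_r)$, is
therefore exactly \eqref{lag}.

To state this in the normalization of \cite{NT}, write $G=G(x,q)$ and put
$K(x)=qx\,G(x,q^{-1})$. Changing $q$ into $q^{-1}$ in \eqref{lag} and
multiplying by $qx$, we get

\begin{theorem}\label{th:eq}
The series $K$ is the unique solution without constant term of
\begin{equation}
K(x)=qx\sum_{m\ge0}S_m\,K(q^{m-1}x)\cdots K(qx)K(x).
\end{equation}
\end{theorem}

Uniqueness holds because the coefficient of $x^n$ on the right involves only
lower coefficients of $K$. The main result of \cite{NT} is now completely
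proved.

\section{A noncommuting constant term}\label{sec:gen}

Let now $q=1$, and let $S_0$ be a further free generator, as in
\cite{Ges,PPR}. With $\sigma_t=\sum_{m\ge0}t^mS_m$, define for $r\ge0$
\begin{equation}
P_r=\sum_{n\ge0}x^n\sum_{v}S_{|v|_1}S_{|v|_2}\cdots S_{|v|_{n+r}},
\qquad
F_r=\sum_{n\ge0}x^n\,[t^n]\,\sigma_t^{\,n+r},
\end{equation}
where $v$ runs over the nondecreasing elements of $\PF_n^{(r)}$. Both
sequences solve \eqref{rec1}: the first by the bijection $v\mapsto(m,b)$ of
Section \ref{sec:rec}, the second because
$\sigma_t^{\,n+r}=\sigma_t\,\sigma_t^{\,n+r-1}$. Moreover $P_0=1$, and $F_0$
has constant term $1$. Lemma \ref{lem} holds for \eqref{rec1} with the same
proof, whence $F_r=P_rF_0$. The coefficients of \eqref{rec1} do not depend on
$r$, so that $(P_{r+1})$ is a solution as well. Thus $P_{r+1}=P_rP_1$, and
$P_r=P_1^{\,r}$. With the equation $r=1$ of \eqref{rec1}, this proves

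\begin{theorem}\label{th:gen}
The unique solution of $f=\sum_{m\ge0}x^mS_mf^m$ is
\begin{equation}
f=P_1=S_0+x\,S_1S_0+x^2(S_1S_1S_0+S_2S_0S_0)+\cdots,
\end{equation}
and $f^r=F_rF_0^{-1}$ for all $r\ge0$.
\end{theorem}

\section{Formal diffeomorphisms}

We return to $S_0=1$, and denote by $g(A)$ the corresponding series $f$. The
antipode of the Hopf algebra of \cite{BFK} is described by the unique series
$h$ such that
\begin{equation}\label{bfk}
1=\sum_{m\ge0}x^mS_m\,h^{m+1}.
\end{equation}
Let $g(-A)$ be the image of $g(A)$ under the automorphism of $\Sym$ defined by
$\sigma_t\mapsto\sigma_t^{-1}$.

\begin{theorem}[{\cite[Theorem 6.1]{NT}}]
One has $h=g(-A)$.
\end{theorem}

\begin{proof}
The calculation is essentially that of \cite{NT}. The automorphism sends $F_r$
to $v_r=\sum_nx^n[t^n]\sigma_t^{-n-r}$, so that $g(-A)^r=v_rv_0^{-1}$ by
Theorem \ref{th:gen}. From $\sigma_t^{-n}=\sigma_t\,\sigma_t^{-n-1}$ we get
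$v_0=\sum_mx^mS_mv_{m+1}$. Multiplying on the right by $v_0^{-1}$ shows that
$g(-A)$ solves \eqref{bfk}.
\end{proof}

\section{The case of $(k,l)$-parking functions}

Fix $k\ge1$. For $r\ge0$, let $\PF_n^{(k,r)}$ be the set of words of length
$n$ whose nondecreasing rearrangement satisfies $a_i\le r+(i-1)k$ for all $i$.
In the notation of Section \ref{sec:rec}, for $r\ge1$, the word $v$ belongs to
$\PF_n^{(k,r)}$ iff $b\in\PF_j^{(k,r+km-1)}$. Hence $\chq(\PF_n^{(k,r)})$
satisfies \eqref{array} with $r+km-1$ in place of $r+m-1$. By \eqref{def}, so
does $S_n([kn+r+s]_qA)$. The exponent $e_k(n,r)=nr+k\binom n2$ obeys
\[
e_k(m+j,r)=e_k(m,r)+e_k(j,r+km-1)+j,
\]
so that both generating series solve
$u_r=\sum_mx^mq^{-e_k(m,r)}S_mu_{r+km-1}$ for $r\ge1$. The proof of Lemma
\ref{lem} applies to this recurrence, and yields

\begin{proposition}
Let $F_k^{(s)}(x)=\sum_nx^nq^{-k\binom n2}S_n([kn+s]_qA)$. For all $l\ge0$ and
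$s\in\Z\cup\{\infty\}$,
\begin{equation}
\sum_{n\ge0}x^nq^{-nl-k\binom n2}\chq(\PF_n^{(k,l)})
=F_k^{(l+s)}(q^{-l}x)\,F_k^{(s)}(x)^{-1}.
\end{equation}
\end{proposition}

Replacing $x$ by $q^{l-k}x$, one recovers \cite[Proposition 9.4]{NT}. The
arXiv text of that statement carries an extra factor $q^{-n(nk+l)}$ on the
left, which has to be deleted, as the coefficient of $x$ shows.

\end{document}
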